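\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A Hadwiger-type theorem for groups of cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the continuous translation invariant valuations which are invariant under an arbitrary compact connected group acting with cohomogeneity one on the unit sphere. Up to finite-dimensional spaces, they are parametrized by finitely many continuous functions on an interval. For valuations on convex functions we obtain an exact classification, together with kinematic formulas, for every compact group acting transitively on the sphere. The case of $SU(m)$ is worked out.
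\end{abstract}

\maketitle

\section{Introduction and statement of theorems}

Let $V$ be a Euclidean vector space of dimension $n$ with unit sphere $S$. A complex-valued function $\phi$ on the convex bodies in $V$ is a valuation if $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex. The continuous translation invariant valuations form a Banach space $\Val$, normed by the supremum over all bodies in the unit ball. It is the direct sum of the spaces $\Val_k$ of valuations of degree $k=0,\ldots,n$, and $\Val_0,\Val_n$ are spanned by the Euler characteristic and the volume \cite{sch}.

A Hadwiger-type theorem describes the subspace $\Val^G$ of valuations invariant under a compact group $G\subset O(V)$. Hadwiger treated $SO(n)$. Alesker \cite{al00,al01} proved that $\Val^G$ is finite-dimensional whenever $G$ is transitive on $S$, and he settled $U(m)$. The other transitive groups were studied one at a time, see \cite{be09,be11,be12,kw}. For instance, Bernig \cite{be09} showed that passing from $U(m)$ to $SU(m)$ adds four dimensions if $m$ is even and two if $m$ is odd, all of them even and of degree $m$.

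The next level is cohomogeneity one, where $S/G$ is an interval. This class contains the transitive groups of a hyperplane, the products of two transitive groups, and the isotropy representations of all symmetric spaces of rank two \cite{hl}. Here $\Val^G$ has infinite dimension, and a continuous invariant valuation may be singular along the two singular orbits. The problem is to find out which singularities occur. For $G=SO(n-1)$ this was done by Knoerr \cite{knzonal} and by Brauner, Hofst\"atter and Ortega-Moreno \cite{bho}.

The same problem arises for valuations on convex functions, where the singular orbit is the origin. The Hadwiger theorem of Colesanti, Ludwig and Mussnig \cite{clm24,clm22} solves it for $SO(n)$. Knoerr gave a second proof \cite{knsing} and solved it for $U(m)$ \cite{knunit}.

In this paper we treat both problems for all groups at once.

Some notation is required. For a Euclidean space $W$, let $\M_k(W)$ be the complex span of the $k\times k$ minors, viewed as polynomials on the symmetric forms on $W$. It is spanned by the polynomials $\det(M|_E)$ with $\dim E=k$. We write $P[M]$ for the value of $P\in\M_k(W)$ and $P[M_1,\ldots,M_k]$ for its polarization. For a unit vector $u$, there is a linear map
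\begin{displaymath}
\M_{k-1}(u^\perp)\to\M_k(W),\quad p\mapsto u\wedge p,
\end{displaymath}
which sends $\det(M|_E)$ to $\det(M|_{\R u\oplus E})$.

For a function $f$ on $S$, let $R_f$ be its spherical Hessian plus $f$ times the metric. Put $R_K:=R_{h_K}$, where $h_K$ is the support function of $K$. If $P$ is a smooth section of $\M_k(TS)$, then
\begin{displaymath}
\psi_P(K):=\int_S P[R_K]\,du
\end{displaymath}
is an integral over the normal cycle. Hence it extends from smooth bodies to an element of $\Val_k$, with $\|\psi_P\|\leq C\sup\|P\|$. These are the smooth valuations of degree $k\leq n-1$.

Now let $n\geq3$, and let $G\subset SO(V)$ be compact, connected and of cohomogeneity one on $S$. There are two singular orbits $\Sigma_0,\Sigma_\ell$, both of codimension at least $2$, since $S$ is simply connected \cite{bre}. Let $r:S\to[0,\ell]$ be the distance from $\Sigma_0$, and let $\nu$ be its gradient on $S^\circ:=\{0<r<\ell\}$. Fix a shortest geodesic $\gamma$ from $\Sigma_0$ to $\Sigma_\ell$, and let $H$ be its pointwise stabilizer. The principal orbits through $\gamma$ have a common tangent space $T\subset V$. Invariant sections of $\M_{k-1}(\nu^\perp)$ over $S^\circ$ are thus the same as functions
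\begin{displaymath}
a:(0,\ell)\to\M_{k-1}(T)^H .
\end{displaymath}

Write $T=T'\oplus T''$ orthogonally, where $T''=T_{\gamma(0)}\Sigma_0$. For $r\leq\ell/2$, let $B_r$ act on $T'$ by $1/r$ and on $T''$ by $1$. For $r>\ell/2$, define $B_r$ in the same way with $\Sigma_\ell$ and $\ell-r$. We denote by $|a|_r$ the norm of the polynomial
\begin{displaymath}
M\mapsto(\det B_r)^{-1}\,a(r)[B_r^{1/2}MB_r^{1/2}].
\end{displaymath}

\begin{Definition}
The function $a$ is {\bf admissible} if it is continuous and $|a|_r\to0$ as $r\to0$ and as $r\to\ell$. The admissible functions form a Banach space $\A$ with norm $\|a\|:=\sup_r|a|_r$.
\end{Definition}

Our main result is the following.

\begin{Theorem} \label{thm_main}
Let $G$ be as above and $1\leq k\leq n-1$.
\begin{enumerate}
\item For each $a\in\A$, the integral
\begin{displaymath}
\phi_a(K):=\int_{S^\circ}(\nu\wedge a)[R_K]\,du
\end{displaymath}
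extends from smooth bodies to an element of $\Val_k^G$.
\item There is a finite-dimensional space $Z$ of smooth $G$-invariant valuations such that
\begin{displaymath}
\Val_k^G=Z\oplus\{\phi_a:a\in\A\}.
\end{displaymath}
\item The map $a\mapsto\phi_a$ has finite-dimensional kernel. On any closed complement of the kernel, $\|a\|$ and $\|\phi_a\|$ are equivalent norms.
\end{enumerate}
\end{Theorem}

Thus, up to finitely many constants, an invariant valuation of degree $k$ consists of $\dim\M_{k-1}(T)^H$ arbitrary continuous functions vanishing at the ends of an interval. For example, if $SO(3)$ acts on traceless symmetric $3\times3$ matrices, then $T=\R^3$ and $H=\mathbb{Z}_2^2$, and there are $1,3,3,1$ functions in degrees $1,2,3,4$. We do not compute $Z$ or the kernel for the individual actions.

For convex functions our description is exact. Let $\VConv$ be the space of maps $\mu$ from the finite convex functions on $V$ to $\C$ which are continuous for locally uniform convergence, do not change when an affine function is added, and satisfy
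\begin{displaymath}
\mu(\max(v,w))+\mu(\min(v,w))=\mu(v)+\mu(w)
\end{displaymath}
whenever $\min(v,w)$ is convex. It is the sum of its homogeneous parts $\VConv_0=\C,\VConv_1,\ldots,\VConv_n$ \cite{clm20}.

Let $n\geq2$, and let $G\subset O(V)$ be compact and transitive on $S$. The invariant sections of $\M_j(TS)$ form a finite-dimensional space $\Curv_j^G$, the space of invariant curvature measures of degree $j$. For $p\in\Curv_{k-1}^G$ and smooth functions $f_i$ on $S$, put
\begin{displaymath}
\langle p;f_1,\ldots,f_k\rangle:=\int_Sf_1\,p[R_{f_2},\ldots,R_{f_k}]\,du .
\end{displaymath}
These numbers determine $p$. The first variation of $\phi\in\Val_k^G$ is the element $\delta\phi\in\Curv_{k-1}^G$ with
\begin{displaymath}
\langle\delta\phi;h_L,h_K,\ldots,h_K\rangle=\left.\frac{d}{dt}\right|_{t=0}\phi(K+tL)
\end{displaymath}
for smooth bodies $K,L$, compare \cite{bf}. The map $\delta$ is injective for $k\geq1$.

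\begin{Theorem} \label{thm_functions}
Let $G$ be transitive on $S$ and $1\leq k\leq n$. For each $\mu\in\VConv_k^G$ there is a unique continuous, compactly supported path
\begin{displaymath}
a:[0,\infty)\to\Curv_{k-1}^G,\qquad a(0)\in\delta\Val_k^G,
\end{displaymath}
such that all smooth convex functions $v$ satisfy
\begin{equation} \label{eq_rep}
\mu(v)=\int_V|x|^{k-n}\,\big(u\wedge a(|x|)\big)[\nabla^2v(x)]\,dx,\qquad u=\frac{x}{|x|}.
\end{equation}
Every such path arises in this way, and $a(0)$ is the first variation of $K\mapsto\mu(h_K)$.
\end{Theorem}

For $SO(n)$ the path is a scalar function, and we recover the theorem of Colesanti, Ludwig and Mussnig in the form given in \cite{clm22}. In general the finite-dimensional space $\Val^G$ appears as a boundary condition. For $SU(m)$, some of the rigidity found in \cite{be09} is lost. Following that paper, we say that $\mu$ has weight $l$ if each $g\in U(m)$ multiplies it by $\det(g)^l$.

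\begin{Corollary} \label{cor_su}
Let $m\geq2$ and $1\leq k\leq2m$. An $SU(m)$-invariant valuation of degree $k$ on the convex functions on $\C^m$ is described by $\min(k,2m+1-k)$ continuous functions of weight $0$. If $k\in\{m,m+1\}$, there is one further function of each weight $\pm1,\pm2$, and otherwise there are no others. In particular, for odd $m$ there are odd invariant valuations.
\end{Corollary}

Finally we prove additive kinematic formulas, which for $SO(n)$ are due to Hug, Mussnig and Ulivelli \cite{hmu}. For a smooth function $v$ and $t>0$, define a linear form on $\Curv_{i-1}^G$ by
\begin{displaymath}
\Psi_i(v,t)(p):=t^{i-1}\int_S(u\wedge p)[\nabla^2v(tu)]\,du .
\end{displaymath}

\begin{Theorem} \label{thm_kinematic}
Let $\mu$ and $a$ be as in Theorem \ref{thm_functions}. For smooth convex $v,w$ and the Haar probability measure on $G$,
\begin{multline*}
\int_G\mu(v+w\circ g^{-1})\,dg=\mu(v)+\mu(w)\\
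+\sum_{\substack{i+j=k\\ i,j\geq1}}\int_0^\infty\!\!\int_0^\infty\big(\Psi_i(v,t)\otimes\Psi_j(w,s)\big)(\kappa_{ij}(t,s))\,dt\,ds .
\end{multline*}
Here $\kappa_{ij}(t,s)$ is obtained from $\kappa_{ji}(s,t)$ by exchanging the factors, and for $0<s\leq t$
\begin{displaymath}
\kappa_{ij}(t,s)=\Big(1-\frac st\Big)\Gamma^1a(t)+\frac st\,\Gamma^2a(t)-2ts\int_t^\infty\Gamma^3a(r)\,\frac{dr}{r^3}.
\end{displaymath}
The linear maps $\Gamma^1,\Gamma^2,\Gamma^3:\Curv_{k-1}^G\to\Curv_{i-1}^G\otimes\Curv_{j-1}^G$ depend only on $G,i,j$ and are given by \eqref{eq_gamma}.
\end{Theorem}

We follow Knoerr's general strategy \cite{knsing} of approximating by smooth valuations and bounding their densities by means of test functions. Two ingredients make this work for an arbitrary group. First, we reduce a smooth valuation to a normal form which involves only planes containing the direction normal to the orbits. Second, we bound this normal form by a blow-up at the singular orbits, where a Capelli-type identity excludes resonances.

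\subsection*{Plan of the paper}
Section \ref{sec_minors} contains the algebra of fields of minors. Theorem \ref{thm_main} is proved in Section \ref{sec_main} and Theorem \ref{thm_functions} in Section \ref{sec_functions}. The special unitary group is treated in Section \ref{sec_su}, and the kinematic formulas in Section \ref{sec_kinematic}.

%----------------------------------------------------------------
\section{Fields of minors}
\label{sec_minors}

We identify $\M_k(V)$ with the complex span of the tensors $\Omega\otimes\Omega$, where $\Omega\in\Lambda^kV$ is simple, by $P[M]=\langle P,\Lambda^kM\rangle$. This space is also spanned by the tensors $\Lambda^kM$, and we use its Euclidean norm. The operation $u\wedge$ is exterior multiplication by $u$ in both factors.

Decompose a symmetric form $M$ into $M_0=M(u,u)$, the vector $\xi\in u^\perp$ representing $M(u,\cdot)$, and the restriction $M'$ to $u^\perp$. Expanding the determinant gives
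\begin{equation} \label{eq_schur}
(u\wedge p)[M]=M_0\,p[M']-(k-1)\,p[\xi\otimes\xi,M',\ldots,M'].
\end{equation}
In particular, if $u$ lies in the kernel of $M_2,\ldots,M_k$, then
\begin{equation} \label{eq_kernel}
k\,(u\wedge p)[M_1,\ldots,M_k]=M_1(u,u)\,p[M_2,\ldots,M_k].
\end{equation}
If $M\geq0$, then $\Lambda^kM\geq0$. Hence, with $E$ ranging over $k$-dimensional subspaces,
\begin{equation} \label{eq_positive}
\begin{split}
|P[M]|&\leq C\|P\|\operatorname{tr}\Lambda^kM,\\
|(u\wedge p)[M]|&\leq C\|p\|\int_{E\ni u}\det(M|_E)\,dE .
\end{split}
\end{equation}

Let $U\subset V$ be a subspace with orthonormal basis $e_\alpha$ and coordinates $z_\alpha$. We consider functions of $z$ with values in $\Lambda V\otimes\Lambda V\otimes\C$. Let $\varepsilon^s_\alpha$ and $\iota^s_\alpha$ be exterior multiplication and contraction with $e_\alpha$ in the factor $s=1,2$. Operators in different factors commute. Put
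\begin{gather*}
X_s=\sum z_\alpha\varepsilon^s_\alpha,\quad d_s=\sum\partial_\alpha\iota^s_\alpha,\quad N_s=\sum\varepsilon^s_\alpha\iota^s_\alpha,\quad\E=\sum z_\alpha\partial_\alpha,\\
E_+=\sum\varepsilon^1_\alpha\iota^2_\alpha,\quad E_-=\sum\varepsilon^2_\alpha\iota^1_\alpha,\quad H_s=\E+\dim U-N_s,\quad\D=d_1d_2 .
\end{gather*}
The canonical anticommutation relations give
\begin{equation} \label{eq_relations}
\begin{gathered}
X_sd_s+d_sX_s=H_s,\quad[d_2,X_1]=E_+,\quad[d_1,X_2]=E_-,\\
X_2E_++E_+X_2=X_1,\quad[E_+,E_-]=N_1-N_2 .
\end{gathered}
\end{equation}
By skew Howe duality \cite{howe}, $\M_j(U)$ is the joint kernel of $E_\pm$ in $\Lambda^jU\otimes\Lambda^jU\otimes\C$.

\begin{Lemma} \label{lemma_fields}
Let $U=V$.
\begin{enumerate}
\item If $P$ is a smooth field with values in $\M_k(V)$, then $\D P$ has values in $\M_{k-1}(V)$ and $d_s\D P=0$. For smooth functions $v_2,\ldots,v_k$,
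\begin{equation} \label{eq_parts}
k\sum_{\alpha,\beta}\partial_\alpha\partial_\beta\,P[e_\alpha\odot e_\beta,\nabla^2v_2,\ldots,\nabla^2v_k]=(\D P)[\nabla^2v_2,\ldots,\nabla^2v_k],
\end{equation}
where $\odot$ is the symmetrized tensor product.
\item If $Q$ has values in $\M_{k-1}(V)$ and $d_sQ=0$, then
\begin{align*}
d_1(x\wedge Q)&=X_2(\E+n-k+2)Q,\\
\D(x\wedge Q)&=(\E+n-k+1)(\E+n-k+2)Q .
\end{align*}
\end{enumerate}
\end{Lemma}

\proof
For $P=\zeta\,\Omega\otimes\Omega$, diagonalizing $\nabla^2\zeta$ shows that $\D P\in\M_{k-1}(V)$. Clearly $d_s^2=0$. It suffices to check \eqref{eq_parts} for $v_i=e^{\langle\xi_i,x\rangle}$. Derivatives falling on the exponentials then contribute nothing, because $(\xi_2+\cdots+\xi_k)\wedge\xi_2\wedge\cdots\wedge\xi_k=0$. The remaining terms give the right hand side.

For (2), we have $E_-Q=0$ and hence $d_1X_2Q=0$. So $d_1X_1X_2Q=H_1X_2Q=X_2Q'$ with $Q'=(\E+n-k+2)Q$. Since $d_2Q'=0$, we get $d_2X_2Q'=H_2Q'=(\E+n-k+1)Q'$.
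\endproof

The next lemma is a Liouville theorem. Let $V=U\oplus U'$ be an orthogonal splitting, and put $J:=(N_1+N_2)/2$.

\begin{Lemma} \label{lemma_liouville}
Let $P$ be a measurable field on $U\setminus\{0\}$ with values in $\M_k(V)$. Assume that $X_1P=X_2P=0$, that $\D P=0$ in the sense of distributions, and that $\hat P:=|z|^{\dim U-J}P$ is bounded. Then $\hat P$ is constant along rays and has values in $\bigoplus_j\M_j(U)\otimes\M_{k-j}(U')$.
\end{Lemma}

\proof
By \eqref{eq_relations} we have $X_1d_1P=H_1P$ and $X_2d_1P=-E_-P$. Also $X_2H_1P=0$. Therefore
\begin{align*}
0=X_2X_1d_2d_1P&=X_2d_2H_1P-X_2E_+d_1P\\
&=(H_2H_1-H_1-E_+E_-)P .
\end{align*}
With $L:=(N_1-N_2)/2$, this equation reads
\begin{displaymath}
\E(\E-1)\hat P=(E_+E_-+L^2-L)\hat P .
\end{displaymath}
The operator on the right is the Casimir operator of the $\mathfrak{sl}_2$ spanned by $E_\pm$ and $L$. It commutes with $J$ and is diagonalizable, with eigenvalues $\lambda(\lambda+1)$ for half-integers $\lambda\geq0$. On the corresponding eigenspace, the solutions along a ray are spanned by $|z|^{-\lambda}$ and $|z|^{\lambda+1}$. Boundedness forces $\hat P$ to be constant along rays and to be annihilated by $E_\pm$ and $L$.

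The operators $E_\pm$ belonging to $V$ annihilate $P$ as well. Hence so do those belonging to $U'$, which proves the last assertion.
\endproof

Note that an element of $\bigoplus_j\M_j(U)\otimes\M_{k-j}(U')$ is determined by its values on block diagonal forms.

%----------------------------------------------------------------
\section{Classification of invariant valuations}
\label{sec_main}

In this section we prove Theorem \ref{thm_main}. Let $\A_c\subset\A$ be the dense subspace of smooth functions with compact support in $(0,\ell)$.

We use the polarization of $\phi\in\Val_k$, which is a symmetric multilinear form $\phi(f_1,\ldots,f_k)$ on differences of support functions \cite{sch}. If all bodies involved lie in a ball of radius $\rho$, its absolute value is at most $C\rho^k\|\phi\|$. Smoothing by rotations shows that
\begin{displaymath}
\psi_P(f_1,\ldots,f_k)=\int_SP[R_{f_1},\ldots,R_{f_k}]
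\end{displaymath}
whenever $f_2,\ldots,f_k$ are smooth near the support of $P$. Here $R_{f_1}$ is read as a measure.

\subsection{Construction of $\phi_a$}

Near $\Sigma_0$, the Hessian of $r$ vanishes on $\nu$, equals $\cot r$ on $T'$ and is bounded on $T''$. The analogous statement holds near $\Sigma_\ell$. Choose a smooth function $\zeta$ on $[0,\ell]$ which equals $r$ near $0$ and $\ell-r$ near $\ell$. If the constant $A$ is large, then $A+\zeta(r)$ is the support function of a convex body $L$, and $R_L\geq c_0(1\oplus B_r)$ on $S^\circ$ for some $c_0>0$.

Apply the first inequality in \eqref{eq_positive} after conjugating by $(1\oplus B_r)^{1/2}$. It shows that $|(\nu\wedge a)[R_K]|$ is at most $C\|a\|$ times the mixed discriminant of $k$ copies of $R_K$ and $n-1-k$ copies of $R_L$. The integral of this mixed discriminant over $S^\circ$ is bounded by a multiple of the mixed volume of $k$ copies of $K$, $n-1-k$ copies of $L$, and the unit ball.

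For $a\in\A_c$, the valuation $\phi_a$ is smooth, and we have shown that $\|\phi_a\|\leq C\|a\|$. By density, part (1) of the theorem follows, with the same estimate on $\A$.

\subsection{The normal form of a smooth valuation}

\begin{Proposition} \label{prop_gauge}
In the space of smooth invariant sections $P$ of $\M_k(TS)$ with compact support in $S^\circ$, there is a subspace of finite codimension on which $\psi_P\in\{\phi_a:a\in\A_c\}$.
\end{Proposition}

\proof
Extend $P$ to a field on $V\setminus\{0\}$ which is homogeneous of degree $k-n$, and put $Q:=\D P$, with $U=V$. The divergence of a vector field which is homogeneous of degree $1-n$ has integral zero over $S$. Integrating by parts twice and using \eqref{eq_parts}, we get
\begin{displaymath}
k\,\psi_P(K)=\int_Sh_K\,Q[\nabla^2h_K]\,du .
\end{displaymath}
Since $x$ lies in the kernel of $\nabla^2h_K(x)$, it follows that $\psi_P=0$ if $x\wedge Q=0$. Moreover $Q$ has degree $k-n-2$, so $d_1(x\wedge Q)=0$ by Lemma \ref{lemma_fields}.

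An invariant homogeneous field is determined by its values along $\gamma$. Its derivatives in the radial direction and along the orbits are linear expressions in these values. Thus $\D$ and $d_1$ become ordinary differential operators in $r$ with smooth coefficients on $(0,\ell)$. In the frame given by $\gamma,\gamma'$ and $T$, their leading terms are $\iota^1_\nu\iota^2_\nu\partial_r^2$ and $\iota^1_\nu\partial_r$.

Let $Q_T$ be the orthogonal projection of $Q$ to $\M_{k-1}(T)$. Then
\begin{displaymath}
\mathcal La:=\big(\D(\nu\wedge a)\big)_T=a''+\text{terms of lower order}.
\end{displaymath}
Let $a$ be the solution of $\mathcal La=Q_T$ which vanishes near $r=0$, and put $\tilde Q:=\D(P-\nu\wedge a)$. Since $\tilde Q_T=0$, every non-zero component of $x\wedge\tilde Q$ contains $\nu$ in at least one factor. The equation $d_1(x\wedge\tilde Q)=0$ and the symmetry in the two factors express the derivatives of these components linearly in the components themselves. They vanish near $r=0$, and therefore $x\wedge\tilde Q=0$ everywhere.

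Near $r=\ell$ we have $\mathcal La=0$. So the germ of $a$ at $\ell$ lies in a fixed finite-dimensional space, and it depends linearly on $P$. If it vanishes, then $a\in\A_c$ and $\psi_P=\phi_a$.
\endproof

\subsection{The main estimate}

\begin{Proposition} \label{prop_estimate}
Let $a_i\in\A_c$ be a bounded sequence in $\A$ which tends to $0$ in the sense of distributions on $(0,\ell)$. If $\|\phi_{a_i}\|\to0$, then $\|a_i\|\to0$.
\end{Proposition}

\proof
{\it Step 1: the interior.} We claim that $a_i\to0$ locally uniformly on $(0,\ell)$. If not, we may assume that $a_i(t_i)\to a_*\neq0$ with $t_i\to t_*\in(0,\ell)$.

Let $w,f_2,\ldots,f_k$ be smooth with support in $S^\circ$, and put $f_1:=(r-t_i)_+w$. These functions are differences of uniformly bounded support functions, so $\phi_{a_i}(f_1,\ldots,f_k)\to0$. The measure $R_{f_1}$ is the sum of a bounded part and of $w\,\nu\otimes\nu$ times the surface measure of $\{r=t_i\}$. The contribution of the bounded part tends to $0$, since $a_i\to0$ weakly. By \eqref{eq_schur},
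\begin{displaymath}
\int_{r=t_*}w\,a_*[R_{f_2}|_{\nu^\perp},\ldots,R_{f_k}|_{\nu^\perp}]=0 .
\end{displaymath}
The function $w$ is arbitrary, and so are the forms $R_{f_j}$ at a given point. Hence $a_*=0$, a contradiction.

\smallskip
{\it Step 2: rescaling.} Suppose that the proposition fails. After passing to a subsequence, and possibly exchanging the two ends, $\sup_{r\leq\ell/2}|a_i|_r$ is bounded away from $0$.

Let $U:=\R\gamma'(0)\oplus T'$ be the normal space of $\Sigma_0$ in $S$ at $\gamma(0)$. Put $c:=\dim U\geq2$ and $q:=\dim T''$. For $0<\epsilon\leq1$, let $\Delta_{r,\epsilon}$ act on $U$ by $r^{-1/2}$ and on $T''$ by $\epsilon^{-1}$. Define $a^\epsilon(r)\in\M_{k-1}(T)^H$ by
\begin{displaymath}
a^\epsilon(r)[M]:=r^{c-1}a(r)[\Delta_{r,\epsilon}M\Delta_{r,\epsilon}].
\end{displaymath}
Then $|a|_r\leq\|a^\epsilon(r)\|\leq\epsilon^{-2k}|a|_r$. By Step 1 we may choose $\epsilon_i\to0$ so slowly that
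\begin{displaymath}
\epsilon_i^{-2k}\|\phi_{a_i}\|\to0,\qquad\epsilon_i^{-2k}\sup_{\epsilon_i^4\leq r\leq\ell/2}|a_i|_r\to0 .
\end{displaymath}
Let $m_i$ be the maximum of $\|a_i^{\epsilon_i}\|$ on $(0,\ell/2]$, attained at $t_i$. Then $m_i$ is bounded away from $0$, and $t_i<\epsilon_i^4$ for large $i$. Put
\begin{displaymath}
\sigma_i:=\epsilon_i\sqrt{t_i},\qquad b_i(\rho):=a_i^{\epsilon_i}(t_i\rho)/m_i .
\end{displaymath}
Thus $\sigma_i\to0$, $t_i/\sigma_i\to0$, and $\|b_i\|\leq1=\|b_i(1)\|$ on $(0,\ell/2t_i]$. Along a subsequence, $b_i(1)\to b_*\neq0$, and $b_i$ converges weakly to a bounded function $b$ on $(0,\infty)$.

The stabilizer $G_0$ of $\gamma(0)$ is transitive on the unit sphere of $U$, with isotropy group $H$. For $z=|z|\,g\gamma'(0)$ with $g\in G_0$, set $\hat z:=z/|z|$ and
\begin{displaymath}
P_i(z):=|z|^{J-c}\big(\hat z\wedge g\,b_i(|z|)\big)\in\M_k(U\oplus T'').
\end{displaymath}
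Define $P$ from $b$ in the same way.

\smallskip
{\it Step 3: test functions.} Identify $T''$ with a complement of the Lie algebra of $G_0$ in that of $G$. Near $\gamma(0)$ we use the coordinates
\begin{displaymath}
U\times T''\ni(z,y)\mapsto\exp(y)\operatorname{Exp}_{\gamma(0)}(z),
\end{displaymath}
in which $r=|z|$. For $z=rg\gamma'(0)$, the isometry $\exp(y)g$ carries $\R\gamma'(r)\oplus T'\oplus T''$ to the tangent space at $(z,y)$, and this defines a frame. In coordinates, $\gamma'(r)$ goes to $\hat z$, and $\xi\in T'$ goes to $(r/\sin r)g\xi$. A vector $\xi\in T''$ goes to $g\xi$, up to errors $O(r)$ in $U$ and $O(r+|y|)$ in $T''$. Indeed, the frame is smooth in $(r,g,y)$ up to $r=0$, where the image of $T''$ is tangent to $\Sigma_0=\{z=0\}$.

We consider compactly supported functions $w_1,\ldots,w_k$ on $U\times T''$ of one of the following two kinds.
\begin{enumerate}
\item[(I)] Each $w_j$ is a smooth function plus a smooth multiple of $|z|f_j(\hat z)$, with $f_j$ smooth.
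\item[(II)] The functions $w_2,\ldots,w_k$ are smooth, and $w_1=(|z|-1)_+w$ with $w$ smooth.
\end{enumerate}
In case (I), the block of $\nabla^2w_j$ belonging to $U\cap z^\perp$ is $O(1/|z|)$, and all other entries are bounded. In case (II), $\nabla^2w_1$ is bounded apart from the measure $w\,\hat z\otimes\hat z$ on $\{|z|=1\}$.

We omit the index $i$ from $t,\sigma,\epsilon$ and define functions on $S$ by
\begin{displaymath}
W_j(z,y):=t\,w_j(z/t,y/\sigma).
\end{displaymath}
Their gradients are bounded, so $R_{W_j}$ differs from the coordinate Hessian by $O(1)$. Combining this with the description of the frame, we find that in this frame
\begin{equation} \label{eq_hessian}
R_{W_j}=\Delta_{t,\epsilon}\big(g^{-1}(\nabla^2w_j)g+o(1)\big)\Delta_{t,\epsilon},
\end{equation}
uniformly, where $\nabla^2w_j$ is evaluated at $(z/t,y/\sigma)$. The measure in case (II) transforms in the same way, with a factor $1+o(1)$.

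The component of $P_i$ on which $J=j$ is $O(|z|^{j-c})$, and it contains $\hat z$ in both factors. Each of its monomials therefore involves at most $j-1$ entries of the block belonging to $U\cap z^\perp$. So all integrands below are $O(|z|^{1-c})$, which is locally integrable on $U$. In the rescaled variables the volume element is $(1+o(1))t^c\sigma^q\,dz\,dy$. We obtain
\begin{equation} \label{eq_rescaled}
\frac{\phi_{a_i}(W_1,\ldots,W_k)}{m_i\sigma^q}=\int_{U\times T''}P_i[\nabla^2w_1,\ldots,\nabla^2w_k]+o(1).
\end{equation}

We claim that the left hand side tends to $0$. Let $\chi(r)$ be a cut-off function which equals $1$ for $r\leq\ell/4$ and $0$ for $r\geq\ell/2$. For a large constant $A$, independent of $t$, the function
\begin{displaymath}
h:=A+\chi(r)\big(r+\sqrt{r^2+t^2}+(r-t)_+\big)
\end{displaymath}
is a support function. On the supports of the $W_j$, the form $R_h$ is bounded below by a fixed multiple of $1/t$ on $\nu$, of $1/r$ on $T'$ and of $1$ on $T''$. It also contains the surface measure of $\{r=t\}$ times $\nu\otimes\nu$. By \eqref{eq_hessian}, $\pm R_{W_j}\leq C\epsilon^{-2}R_h$. No singular part arises on $\Sigma_0$, since $c\geq2$.

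The $W_j$ are supported in a ball of radius $O(\sigma)$ about $\gamma(0)$. Choose $N\geq\sigma^{-q}/C$ elements of $G$ which move this ball to pairwise disjoint positions. Let $\tilde W_j$ be the sum of the corresponding translates of $W_j$. Then $C\epsilon^{-2}h\pm\tilde W_j$ are still support functions. By invariance and the disjointness of the supports,
\begin{displaymath}
N\,|\phi_{a_i}(W_1,\ldots,W_k)|=|\phi_{a_i}(\tilde W_1,\ldots,\tilde W_k)|\leq C\epsilon^{-2k}\|\phi_{a_i}\|.
\end{displaymath}
The right hand side tends to $0$, and the claim follows.

\smallskip
{\it Step 4: the limit field vanishes.} For test functions of kind (I), \eqref{eq_rescaled} now gives
\begin{equation} \label{eq_limit}
\int_{U\times T''}P[\nabla^2w_1,\ldots,\nabla^2w_k]=0 .
\end{equation}
First take $w_1$ smooth with support in $\{z\neq0\}$, and take $w_2,\ldots,w_k$ quadratic on this support. Since $P$ does not depend on $y$, we get $\D P=0$, where $\D$ is the operator belonging to $U$. By Lemma \ref{lemma_liouville}, $b$ is constant, and $P$ is determined by its values on block diagonal forms.

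Next take $w_1=|z|\eta(|z|)f_1(\hat z)\chi_1(y)$, where $\eta=1$ near $0$. For $j\geq2$, let $w_j=|z|f_j(\hat z)+\frac12M_j(y,y)$ near the support of $w_1$. Then $\nabla^2w_j=|z|^{-1}R_{f_j}\oplus M_j$ has $\hat z$ in its kernel. We apply \eqref{eq_kernel} and integrate in polar coordinates. The powers of $|z|$ cancel, and $\int_0^\infty(\rho\eta(\rho))''d\rho=-1$. So \eqref{eq_limit} becomes
\begin{displaymath}
\int\chi_1\,dy\int_{S(U)}f_1\,(gb)[R_{f_2}\oplus M_2,\ldots,R_{f_k}\oplus M_k]\,d\hat z=0 .
\end{displaymath}
Hence $b$ vanishes on the block diagonal forms on $T'\oplus T''$. By \eqref{eq_schur}, $P$ vanishes on the block diagonal forms on $U\oplus T''$. Therefore $P=0$.

\smallskip
{\it Step 5: conclusion.} We use test functions of kind (II) in \eqref{eq_rescaled}. The bounded part of $\nabla^2w_1$ contributes nothing in the limit, since $P_i\to0$ weakly. What remains is
\begin{displaymath}
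\int_{|z|=1}w\,(gb_*)[\nabla^2w_2|_{z^\perp},\ldots,\nabla^2w_k|_{z^\perp}]=0 .
\end{displaymath}
As in Step 1, this forces $b_*=0$, a contradiction.
\endproof

\subsection{Proof of Theorem \ref{thm_main}}

Dividing by the weights in the definition of $|a|_r$ identifies $a\in\A$ with a bounded function $\hat a$. Put $\mathcal Ka(t):=\int_0^t\hat a\,dr$. By the Arzel\`a--Ascoli theorem, $\mathcal K$ is a compact operator from $\A$ to a space of continuous functions on $[0,\ell]$. Proposition \ref{prop_estimate} implies, by contradiction, that
\begin{displaymath}
\|a\|\leq C\big(\|\phi_a\|+\|\mathcal Ka\|_\infty\big)
\end{displaymath}
on $\A_c$, and hence on $\A$. An estimate of this form means that $a\mapsto\phi_a$ has finite-dimensional kernel and closed range $Y$. This proves (3).

Among all smooth invariant sections $P$ of $\M_k(TS)$, those which vanish on $\Sigma_0\cup\Sigma_\ell$ have finite codimension. Each of them is a uniform limit of smooth invariant sections with compact support in $S^\circ$. By Proposition \ref{prop_gauge}, there is therefore a finite-dimensional space $Z$ of smooth invariant valuations such that the closed space $Z+Y$ contains all $\psi_P$ with invariant $P$. We may assume that $Z\cap Y=0$.

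Alesker \cite{al01} proved that the mixed volumes span a dense subspace of $\Val$. In particular the $\psi_P$ are dense in $\Val_k$. Averaging over $G$, we see that those with invariant $P$ are dense in $\Val_k^G$. Thus $\Val_k^G=Z\oplus Y$. \qed

%----------------------------------------------------------------
\section{Valuations on convex functions}
\label{sec_functions}

From now on $G$ is transitive on $S$. We use the following known facts.
\begin{enumerate}
\item[(F1)] Each $\mu\in\VConv_k$ has a continuous polarization $\mu(v_1,\ldots,v_k)$, which extends multilinearly to differences of convex functions. There is a ball such that $\mu(v)$ depends only on the restriction of $v$ to this ball \cite{clm20,knsupp}.
\item[(F2)] For $P\in C_c^\infty(V,\M_k(V))$, the functional $\mu_P(v):=\int_VP[\nabla^2v]\,dx$ extends from smooth functions to an element of $\VConv_k$ \cite{al19}.
\item[(F3)] If $\mu\in\VConv_k$ and $\eta\in C_c^\infty(V)$, then $v\mapsto\int\eta(y)\mu(v(\cdot+y))\,dy$ is of the form $\mu_P$. This is Knoerr's description of the smooth vectors for the translation group \cite{knpws}.
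\end{enumerate}

\begin{Lemma} \label{lemma_radial}
If $P\in C_c^\infty(V,\M_k(V))$ is $G$-invariant, then $\mu_P$ satisfies \eqref{eq_rep} with a continuous, compactly supported path $a$ in $\Curv_{k-1}^G$.
\end{Lemma}

\proof
Let $Q:=\D P$. For $x\neq0$ define
\begin{displaymath}
Y(x):=\int_1^\infty(\lambda-1)\lambda^{n-k}Q(\lambda x)\,d\lambda .
\end{displaymath}
Then $d_sY=0$, and in polar coordinates
\begin{equation} \label{eq_primitive}
r^{n-k+2}\,Y(ru)=\int_r^\infty(s-r)s^{n-k}Q(su)\,ds .
\end{equation}
Differentiating twice gives $(\E+n-k+1)(\E+n-k+2)Y=Q$. Hence $\D(x\wedge Y)=\D P$ on $V\setminus\{0\}$, by Lemma \ref{lemma_fields}. Moreover $x\wedge Y=r^{k-n}\,u\wedge a(r)$, where $a(r)$ is the orthogonal projection of \eqref{eq_primitive} to $\M_{k-1}(u^\perp)$. This path is continuous on $[0,\infty)$ and has compact support.

By \eqref{eq_parts},
\begin{displaymath}
\int_V(P-x\wedge Y)[\nabla^2v_1,\ldots,\nabla^2v_k]\,dx=0
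\end{displaymath}
for smooth $v_j$ such that $v_1$ vanishes near $0$. For a general smooth $v_1$, subtract its Taylor polynomial of order one at $0$ and cut off at scale $\epsilon$. This changes $\nabla^2v_1$ by a uniformly bounded amount on a ball of radius $O(\epsilon)$. Since $r^{k-n}$ is locally integrable, the identity persists as $\epsilon\to0$.
\endproof

For $t\geq0$ and a smooth function $f$ on $S$, put
\begin{displaymath}
v_{t,f}(ru):=(r-t)_+f(u).
\end{displaymath}
On $\{r>t\}$, the three blocks of its Hessian, as in \eqref{eq_schur}, are
\begin{equation} \label{eq_blocks}
M_0=0,\qquad\xi=\frac{t}{r^2}\nabla f,\qquad M'=\frac1r\Big(\Big(1-\frac tr\Big)R_f+\frac tr\,f\,I\Big).
\end{equation}
For $t>0$ there is in addition the measure $f\,u\otimes u$ on $\{r=t\}$.

Let $w_t:=(r-t)_++\sqrt{r^2+t^2}$. On $\{r>t\}$ its Hessian is at least $t^2/(3r^3)$ in the radial direction and at least $1/r$ on $u^\perp$. Hence $Cw_t+v_{t,f}$ is convex for some $C$ independent of $t$. So $v_{t,f}$ is a difference of convex functions which depend continuously on $t\in[0,\infty)$.

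\begin{Lemma} \label{lemma_test}
If $\mu\in\VConv_k$ satisfies \eqref{eq_rep} with a continuous, compactly supported path $a$, then for all $t\geq0$
\begin{equation} \label{eq_test}
k\,\mu(v_{t,f_1},v_{0,f_2},\ldots,v_{0,f_k})=\langle a(t);f_1,\ldots,f_k\rangle .
\end{equation}
\end{Lemma}

\proof
Let $t>0$. Polarize \eqref{eq_rep} and mollify the arguments. In the limit, the polarized formula holds with the measure $\nabla^2v_{t,f_1}$ in the first argument, provided that the other arguments are smooth near $\{r\geq t\}$. Since $\nabla^2v_{0,f_j}=R_{f_j}/r$ has $u$ in its kernel, \eqref{eq_kernel} and \eqref{eq_blocks} show that only the measure on $\{r=t\}$ contributes. This gives \eqref{eq_test}. The case $t=0$ follows by continuity.
\endproof

\proof[Proof of Theorem \ref{thm_functions}]
Uniqueness follows from \eqref{eq_test}. The same formula with $t=0$ shows that $a(0)$ is the first variation of $K\mapsto\mu(h_K)$, which is an element of $\Val_k^G$.

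Let $\mu\in\VConv_k^G$. Apply (F3) with a radial approximate identity. We obtain invariant valuations $\mu_i=\mu_{P_i}$ which converge to $\mu$ uniformly on compact sets, and (F1) holds for all of them with the same ball. By averaging, we may take $P_i$ invariant. Let $a_i$ be the paths from Lemma \ref{lemma_radial}.

Finitely many of the functionals $\langle\,\cdot\,;f_1,\ldots,f_k\rangle$ separate the points of $\Curv_{k-1}^G$. By \eqref{eq_test}, the $a_i$ are therefore supported in a fixed interval and converge uniformly to a path $a$. Passing to the limit gives \eqref{eq_rep}.

Conversely, let $a$ be a path with $a(0)=\delta\phi$, where $\phi\in\Val_k^G$. We first find an invariant $P$ with $\mu_P(h_K)=\phi(K)$. If $k<n$, the $\psi_p$ with $p\in\Curv_k^G$ form a finite-dimensional dense subspace of $\Val_k^G$, so $\phi=\psi_p$ for some $p$. We take $P=\zeta(r)p$, with $\zeta\in C_c^\infty(0,\infty)$ and $\int\zeta(r)r^{n-1-k}dr=1$. If $k=n$, we take $P=\zeta(r)\det$, with $\zeta$ a suitable constant near $0$. The path of $\mu_P$ starts at $\delta\phi$. Subtracting it, we may assume that $a(0)=0$.

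Then $a$ is a uniform limit of smooth paths which are supported in a fixed interval $[0,\rho]$ and vanish near $0$. By (F2), these define elements of $\VConv_k^G$. For any path supported in $[0,\rho]$, \eqref{eq_positive} and integration in polar coordinates bound the integral in \eqref{eq_rep} by
\begin{displaymath}
C\sup\|a\|\int\!\!\int_{E\cap\{r\leq\rho\}}\det\nabla^2(v|_E)\,dx\,dE\leq C'\sup\|a\|\,\Lip(v|_{\{r\leq\rho\}})^k,
\end{displaymath}
where $E$ ranges over the $k$-dimensional subspaces. The last step holds because the inner integral is the volume of a gradient image. So the approximating valuations converge locally uniformly, and their limit is an element of $\VConv_k^G$ satisfying \eqref{eq_rep}.
\endproof

%----------------------------------------------------------------
\section{The special unitary group}
\label{sec_su}

\proof[Proof of Corollary \ref{cor_su}]
Put $p:=m-1$ and $j:=k-1$. By Theorem \ref{thm_functions}, we have to decompose $\Curv_j^{SU(m)}=\M_j(\R\oplus\C^p)^{SU(p)}$ into weights. The space $\M_j$ is the Schur functor of the diagram $(2^j)$. By the branching rule,
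\begin{displaymath}
\M_j(\R\oplus\C^p)=\bigoplus_\lambda\mathbb S_\lambda(\C^p\oplus\bar\C^p),\qquad\lambda\in\{(2^j),(2^{j-1},1),(2^{j-1})\},
\end{displaymath}
where only $\lambda=\emptyset$ occurs for $j=0$. Each summand is $\bigoplus c^\lambda_{\alpha\beta}\,\mathbb S_\alpha\C^p\otimes\mathbb S_\beta\bar\C^p$, with Littlewood--Richardson coefficients $c^\lambda_{\alpha\beta}$. Invariants of weight $l\geq0$ correspond to the pairs $\alpha=\beta+(l^p)$ of diagrams with at most $p$ rows. Since $\alpha$ has at most two columns, $l\leq2$. Negative weights are obtained by conjugation.

For $l=0$, the size of $\lambda$ is even, so $\lambda=(2^i)$. Then $\alpha=\beta$ must be self-complementary in this rectangle. Thus $\alpha=(2^e,1^{i-2e})$ with $\max(0,i-p)\leq e\leq i/2$, and there are $\lfloor\min(i,2p-i)/2\rfloor+1$ such diagrams. Adding the cases $i=j$ and $i=j-1$ gives $\min(j,2p+1-j)+1=\min(k,2m+1-k)$.

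For $l=2$ we must have $\beta=\emptyset$ and $\lambda=(2^p)$. This diagram occurs for $j=p$ and for $j=p+1$.

For $l=1$ we have $\beta=(1^e)$ and $\alpha=(2^e,1^{p-e})$. By Pieri's rule, $\lambda/\alpha$ must be a vertical strip of size $e$. If $p$ is even, this leaves $\lambda=(2^p)$. If $p$ is odd, it leaves $\lambda=(2^{p-1},1)$ and $\lambda=(2^p,1)$. In either case there is exactly one invariant for $j=p$ and exactly one for $j=p+1$.

Finally, $-1\in U(m)$ acts by $(-1)^{ml}$ in weight $l$. So for odd $m$, the valuations of weight $\pm1$ are odd.
\endproof

The boundary condition is supplied by \cite{be09}. In degree $m$, the functions of weight $\pm2$ have arbitrary initial values, and so do those of weight $\pm1$ if $m$ is even. All other functions of non-zero weight must vanish at $0$. In particular, the odd valuations vanish on support functions.

%----------------------------------------------------------------
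\section{Kinematic formulas}
\label{sec_kinematic}

\subsection{The operators $\Gamma^1,\Gamma^2,\Gamma^3$}

Fix $i,j\geq1$ with $i+j=k$, and smooth functions $f_1,\ldots,f_i$ and $f'_1,\ldots,f'_j$ on $S$. Write $gf:=f\circ g^{-1}$, and let $\mathbf R$ stand for the list $R_{f_2},\ldots,R_{f_i},R_{gf'_2},\ldots,R_{gf'_j}$. For $p\in\Curv_{k-1}^G$ we define multilinear forms in the $f$ and $f'$ by
\begin{equation} \label{eq_gamma}
\begin{split}
\Gamma^1p&:=c_{ij}\int_G\int_Sf_1\,p[R_{gf'_1},\mathbf R]\,du\,dg,\\
\Gamma^2p&:=c_{ij}\int_G\int_Sf_1\cdot gf'_1\cdot p[I,\mathbf R]\,du\,dg,\\
\Gamma^3p&:=c_{ij}\int_G\int_Sp[\nabla f_1\odot\nabla(gf'_1),\mathbf R]\,du\,dg,
\end{split}
\end{equation}
where $c_{ij}=(k-1)!/((i-1)!(j-1)!)$. The pairing $\langle\,\cdot\,;f_1,\ldots,f_i\rangle\otimes\langle\,\cdot\,;f'_1,\ldots,f'_j\rangle$ embeds $\Curv_{i-1}^G\otimes\Curv_{j-1}^G$ into the space of such forms. We will see that the forms \eqref{eq_gamma} lie in this subspace.

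\subsection{Proof of Theorem \ref{thm_kinematic}}

The part of bidegree $(i,j)$ of the kinematic integral is
\begin{displaymath}
\beta(v,w):=\binom ki\int_G\mu(v,\ldots,v,gw,\ldots,gw)\,dg .
\end{displaymath}
It is a continuous invariant valuation in each variable. Apply Theorem \ref{thm_functions} in the variable $v$. By \eqref{eq_test}, the components of the resulting path at time $t$ are elements of $\VConv_j^G$ as functions of $w$. Applying the theorem again, we obtain the asserted double integral. Its kernel $\kappa_{ij}(t,s)\in\Curv_{i-1}^G\otimes\Curv_{j-1}^G$ is the multilinear form
\begin{displaymath}
ij\binom ki\int_G\mu(v_{t,f_1},v_{0,f_2},\ldots,v_{0,f_i},v_{s,gf'_1},v_{0,gf'_2},\ldots,v_{0,gf'_j})\,dg .
\end{displaymath}
In particular, the kernel is continuous on $[0,\infty)^2$, has compact support, and has the stated symmetry.

Let $0<s<t$. All arguments except the first are smooth near $\{r\geq t\}$, so we may evaluate as in Lemma \ref{lemma_test}. By \eqref{eq_schur} and \eqref{eq_blocks}, $k$ times the integrand equals
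\begin{multline*}
\int_Sf_1\,a(t)\Big[\Big(1-\frac st\Big)R_{gf'_1}+\frac st\,gf'_1\,I,\mathbf R\Big]du\\
-2ts\int_t^\infty\int_Sa(r)[\nabla f_1\odot\nabla(gf'_1),\mathbf R]\,du\,\frac{dr}{r^3}.
\end{multline*}
Integration over $G$ gives the formula for $\kappa_{ij}$, which extends to $s=t$ by continuity.

It remains to locate the forms \eqref{eq_gamma}. Take $a=\zeta p$, with $\zeta\geq0$ a non-zero function supported in $(t,\infty)$. This shows that $\Gamma^3p\in\Curv_{i-1}^G\otimes\Curv_{j-1}^G$. Then take $\zeta(t)=1$ and two different values of $s$. This shows the same for $\Gamma^1p$ and $\Gamma^2p$. \qed

\subsection{Two special cases}

Continuity of $\kappa_{ij}$ at the origin implies that $\Gamma^2-\Gamma^3=\Gamma^1$ on $\delta\Val_k^G$. For $G=O(n)$, this space is all of $\Curv_{k-1}^G$. Moreover $\Gamma^3=0$, as one sees by composing $g$ with the map which fixes $u$ and is $-1$ on $u^\perp$. Hence $\kappa_{ij}(t,s)=\Gamma^1a(\max(t,s))$, which is the form of the result in \cite{hmu}.

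Now let $\mu$ be $U(m)$-invariant, and form its kinematic integral over $SU(m)$. The kernels $\kappa_{ij}$ are invariant under the diagonal action of $U(m)$, so they pair weight $l$ with weight $-l$. The part with $l=0$ is the kinematic integral over $U(m)$. By Corollary \ref{cor_su}, a non-zero weight requires $i,j\geq m$. The kinematic formulas for $SU(m)$ and $U(m)$ therefore agree, except possibly for the term of bidegree $(m,m)$ in degree $2m$.

\end{document}
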